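\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large A short proof of Frankl's conjecture on critically
$t$-intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a $t$-intersecting $k$-uniform hypergraph with no
$t$-transversal of fewer than $k$ vertices, and write $d=k-t\ge1$. Frankl
conjectured that $|\F|\le\binom{k+d}{d}$ once $k$ exceeds a constant multiple
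of $d^2$. Lu, Lu, Wang and Wu proved this for $k\ge30d^2$, with the complete
$k$-graph on $k+d$ vertices as the only extremal example. We give a short,
self-contained proof of their theorem, valid in the wider range $k\ge7d^2$.
It uses only averaging and one induction on pairs of subfamilies.
\end{abstract}

\section{Introduction}

Many problems of extremal set theory ask how large a family can be when its
members have large pairwise intersections. If the family is also required to
have no small transversal, then its size is bounded independently of the
number of vertices. This paper concerns the strongest requirement of this kind.

Fix integers $k>t\ge1$ and write $d=k-t$. A \emph{$k$-uniform hypergraph}, or
\emph{$k$-graph}, is a finite family $\F$ of $k$-element sets, called edges.
It is \emph{$t$-intersecting} if every two edges share at least $t$ vertices.
A \emph{$t$-transversal} of $\F$ is a set that shares at least $t$ vertices
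with every edge. The edges of a $t$-intersecting $k$-graph are themselves
$t$-transversals, and we call such a $k$-graph \emph{critical} if it has no
$t$-transversal of size less than $k$. Let $m(k,t)$ be the largest number of
edges in a critical $t$-intersecting $k$-graph.

The basic example is $\binom{Y}{k}$ with $|Y|=k+d$, which is clearly
$t$-intersecting. Given a set $T$ with $|T|<k$, delete $d$ vertices from $Y$,
as many of them as possible from $T$. The resulting edge has at most
$k-1-d=t-1$ vertices in $T$. So $\binom Yk$ is critical, and
\begin{equation}\label{eq:lower}
m(k,k-d)\ge\binom{k+d}{d}.
\end{equation}

The case $t=1$ originates with Erd\H{o}s and Lov\'asz \cite{EL}, who showed
that $\lfloor(e-1)k!\rfloor\le m(k,1)\le k^k$. An upper bound of Zakharov
\cite{Zakharov} and a construction of Frankl, Wang, Yang and Zhang \cite{FWYZ}
now give $m(k,1)=k^k\exp(-k^{1/2+o(1)})$. At the other end of the range,
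Frankl \cite{Frankl} showed that \eqref{eq:lower} is tight.

\begin{theorem}[Frankl \cite{Frankl}]
If $k>d\ge1$ and $k\ge d^4$, then $m(k,k-d)=\binom{k+d}{d}$.
\end{theorem}

He expected a quadratic condition to be enough.

\begin{conjecture}[Frankl \cite{Frankl}]
For some absolute constant $c$, one has $m(k,k-d)=\binom{k+d}{d}$ whenever
$k>cd^2$.
\end{conjecture}

Lu, Lu, Wang and Wu \cite{LLWW} proved the conjecture for $k\ge30d^2$ and
showed that the extremal hypergraph is unique. Theirs is the only earlier
proof that we know of. It combines F\"uredi's pseudo-sunflower theorem
\cite{Furedi}, Wilson's exact Erd\H{o}s--Ko--Rado theorem \cite{Wilson}, four
structural facts from \cite{Frankl}, and Frankl's solution for $d\le2$ with a
count of the sets lying in two Johnson balls and a double stratification.

We give a shorter proof that relies on no outside result and treats all $d$
alike. It also yields a better constant.

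\begin{theorem}\label{thm:main}
Let $d\ge1$ and $k\ge7d^2$. Then
\[
m(k,k-d)=\binom{k+d}{d},
\]
and a critical $(k-d)$-intersecting $k$-graph has this many edges if and only
if it equals $\binom Yk$ for some set $Y$ of size $k+d$.
\end{theorem}

The idea is that two edges differ in at most $2d$ vertices, while two large
families can be made to differ in many. We repeatedly choose a vertex and keep
the members containing it in one family and the members missing it in the
other. Criticality supplies a vertex for which this costs little, and it can
be done at most $2d$ times.

\begin{remark}
Several ideas are borrowed. Sorting edges by how much of a fixed set they
miss, and limiting the top layer by an intersection condition, follow
\cite{Frankl,LLWW}, where the fixed set is an edge. We use instead the
intersection of two edges with exactly $t$ common vertices, as Kupavskii does
in \cite[Section~2]{Kupavskii}. The transversal step in
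Lemma~\ref{lem:balanced} is the averaging argument of \cite{EL}. Restricting
two families at one vertex while tracking a product comes from Frankl and
R\"odl \cite{FR}, and passing to a subfamily of larger weight is in the spirit
of spread approximations \cite{KZ}. Our Lemma~\ref{lem:product} takes the place
of both \cite[Theorem~3.3]{LLWW} and Wilson's theorem.
\end{remark}

Section~\ref{sec:prelim} finds balanced vertices and splits the hypergraph
into layers. Section~\ref{sec:proof} bounds the lower layers and deduces
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $k\ge7d^2$, $t=k-d$, and $\F$ is a critical $t$-intersecting
$k$-graph. The intersection condition says that
\begin{equation}\label{eq:diam}
|F\setminus F'|\le d\qquad\text{for all }F,F'\in\F.
\end{equation}
Put $\eps=1/(2d)$. For $\A\subseteq\F$ and a vertex $x$, write
\[
\A_x=\{A\in\A:x\in A\},\qquad \A_{\bar x}=\{A\in\A:x\notin A\}.
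\]

\subsection{Balanced vertices}

Call $x$ \emph{balanced} for $\A$ if both $\A_x$ and $\A_{\bar x}$ have at
least $\eps|\A|$ members.

\begin{lemma}\label{lem:balanced}
Let $\A\subseteq\F$ have at least two members, and suppose that
$S=\bigcap\A$ has more than $k-2d$ vertices. Then some vertex is balanced
for $\A$.
\end{lemma}

\begin{proof}
Suppose not. Some vertex $x$ has both $\A_x$ and $\A_{\bar x}$ nonempty, and
it is not balanced, so $\eps|\A|>1$. Let
\[
T=\{x:|\A_{\bar x}|<\eps|\A|\}.
\]
Then $S\subseteq T$, and every vertex outside $T$ lies in fewer than
$\eps|\A|$ members of $\A$.

The set $T$ is a $t$-transversal of $\F$. Otherwise some edge has $d+1$
vertices outside $T$. By \eqref{eq:diam}, each member of $\A$ contains one of
these vertices, which gives $|\A|<(d+1)\eps|\A|\le|\A|$.

Hence $|T|\ge k$ by criticality, and there is a $k$-set $T'$ with
$S\subseteq T'\subseteq T$. Each member of $\A$ other than $T'$ misses one of
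the at most $2d-1$ vertices of $T'\setminus S$. Thus
\[
|\A|-1\le(2d-1)\eps|\A|=|\A|-\eps|\A|,
\]
contrary to $\eps|\A|>1$.
\end{proof}

\subsection{Decomposition with two fixed edges}

Take an edge $E_1$ and delete one of its vertices. What remains is not a
$t$-transversal, so some edge $E_2$ has $|E_1\cap E_2|=t$. Set
\[
C=E_1\cap E_2,\qquad Y=E_1\cup E_2,\qquad
\F_\ell=\{F\in\F:|C\setminus F|=\ell\}.
\]
Then $|Y|=k+d$, and by \eqref{eq:diam} the \emph{layers} $\F_0,\dots,\F_d$
partition $\F$.

\begin{lemma}\label{lem:top}
If some edge $G$ is not contained in $Y$, then
$\displaystyle|\F_d|\le\frac{d^2}{k}\cdot\frac{k^d}{d!}$.
\end{lemma}

\begin{proof}
Let $F\in\F_d$ and $P=C\setminus F$. By \eqref{eq:diam}, $F$ misses no vertex
of $E_1$ or $E_2$ outside $P$. As $|Y\setminus P|=k$, we get $F=Y\setminus P$.
If $P\subseteq G$, then $G\setminus F$ contains $P\cup(G\setminus Y)$, which
contradicts \eqref{eq:diam}. So $P$ meets $C\setminus G$, a set of at most $d$
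vertices. Therefore $|\F_d|\le d\binom{t-1}{d-1}\le d\,k^{d-1}/(d-1)!$, as
required.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to bound the lower layers. Fix $\ell$ with $0\le\ell<d$.

\medskip
\noindent\textbf{First, we weight the subfamilies of $\F_\ell$.}
\medskip

For nonempty $\A\subseteq\F_\ell$, let $U(\A)=C\cap\bigcup\A$. All members of
$\A$ miss the same number of vertices of $U(\A)$, namely
\[
r(\A)=\ell-|C\setminus U(\A)|\in\{0,\dots,\ell\}.
\]
Define
\[
w(\A)=|\A|\,f(r(\A)),\qquad\text{where}\quad f(r)=\frac{r!}{(\eps k)^r}.
\]
A family with one member has $r=0$ and weight $1$. For $1\le r\le\ell$ we have
\begin{equation}\label{eq:ratio}
\frac{f(r-1)}{f(r)}=\frac{\eps k}{r}\ge\frac{k}{2d^2}>2,
\end{equation}
so $f$ is decreasing on $\{0,\dots,\ell\}$. Passing to a subfamily cannot
increase $r$, and hence
\begin{equation}\label{eq:sub}
w(\A')\ge\frac{|\A'|}{|\A|}\,w(\A)\qquad
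\text{for all nonempty }\A'\subseteq\A.
\end{equation}

\begin{lemma}\label{lem:split}
Let $\A\subseteq\F_\ell$ have at least two members, and suppose that every
nonempty proper subfamily of $\A$ has smaller weight than $\A$. Then there are
a vertex $x$ and a number $z\in[\eps,1-\eps]$ such that $\A_{\bar x}$ and
$\A_x$ are nonempty and
\[
w(\A_{\bar x})\ge z\,w(\A),\qquad w(\A_x)\ge(1-z)\,w(\A).
\]
\end{lemma}

\begin{proof}
Write $r=r(\A)$ and $U=U(\A)$. If $r=0$, then every member of $\A$ contains
$U$, and $|U|=t-\ell>k-2d$. Lemma~\ref{lem:balanced} gives a balanced vertex
$x$, and by \eqref{eq:sub} we may take $z=|\A_{\bar x}|/|\A|$.

Now let $r\ge1$. Since $|U|\le k$, some $x\in U$ is missed by a proportion
$p\ge r/k$ of the members of $\A$, and $p<1$ by the definition of $U$. We have
$x\notin U(\A_{\bar x})$, so $r(\A_{\bar x})\le r-1$. By \eqref{eq:ratio},
\[
1>\frac{w(\A_{\bar x})}{w(\A)}\ge p\cdot\frac{\eps k}{r}\ge\max\{\eps,2p\}.
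\]
Thus $z=\max\{\eps,p\}$ lies in $[\eps,1/2]$ and satisfies the first
inequality. The second follows from \eqref{eq:sub}, because $1-p\ge1-z$.
\end{proof}

\medskip
\noindent\textbf{Second, we prove a product inequality.}
\medskip

A vertex \emph{separates} two nonempty families $\A,\B\subseteq\F$ if it lies
in every member of one of them and in no member of the other. Let $s(\A,\B)$
be the number of such vertices. By \eqref{eq:diam}, $s(\A,\B)\le2d$. A vertex
that separates two families also separates any nonempty subfamilies of them.

\begin{lemma}\label{lem:product}
Put $\theta=\eps(1-\eps)$. For all nonempty $\A,\B\subseteq\F_\ell$,
\[
w(\A)\,w(\B)\le\theta^{\,s(\A,\B)-2d}.
\]
\end{lemma}

\begin{proof}
We use induction on $|\A|+|\B|$. If $|\A|=|\B|=1$, then the left side is $1$
and the right side is at least $1$. So assume by symmetry that $|\A|\ge2$. If
some nonempty proper subfamily $\A'$ has $w(\A')\ge w(\A)$, then the inequality
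for $(\A',\B)$ implies the one for $(\A,\B)$.

Otherwise take $x$ and $z$ from Lemma~\ref{lem:split}. Either
$|\B_x|\ge(1-z)|\B|$ or $|\B_{\bar x}|\ge z|\B|$. Let $(\A',\B')$ be
$(\A_{\bar x},\B_x)$ in the first case and $(\A_x,\B_{\bar x})$ in the second.
By Lemma~\ref{lem:split} and \eqref{eq:sub},
\[
w(\A')\,w(\B')\ge z(1-z)\,w(\A)\,w(\B)\ge\theta\,w(\A)\,w(\B).
\]
Since $\A_x$ and $\A_{\bar x}$ are both nonempty, $|\A'|<|\A|$ and $x$ does
not separate $\A$ and $\B$. But $x$ separates $\A'$ and $\B'$, so
$s(\A',\B')\ge s(\A,\B)+1$. The induction hypothesis gives
$w(\A')\,w(\B')\le\theta^{\,s(\A,\B)+1-2d}$, and we divide by $\theta$.
\end{proof}

\medskip
\noindent\textbf{Third, we estimate the layers and add them up.}

\begin{corollary}\label{cor:layer}
For $0\le\ell<d$ we have
$\displaystyle|\F_\ell|\le2\Bigl(\frac{2d^2}{k}\Bigr)^{d-\ell}\frac{k^d}{d!}$.
\end{corollary}

\begin{proof}
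We may assume that $\F_\ell$ is nonempty. Lemma~\ref{lem:product} with
$\A=\B=\F_\ell$ gives $|\F_\ell|\,f(\ell)\le w(\F_\ell)\le\theta^{-d}$. Since
$(1-\eps)^d\ge1-d\eps=1/2$, it follows that
\[
|\F_\ell|\le\frac{(\eps k)^\ell}{\ell!\,\eps^d(1-\eps)^d}
\le2(2d)^{d-\ell}\,\frac{k^\ell}{\ell!}.
\]
Finally, $1/\ell!\le d^{\,d-\ell}/d!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If every edge lies in $Y$, then $|\F|\le\binom{k+d}{d}$, with equality exactly
when $\F=\binom Yk$. Otherwise Lemma~\ref{lem:top}, Corollary~\ref{cor:layer}
and $d^2/k\le1/7$ give
\[
|\F|=\sum_{\ell=0}^{d}|\F_\ell|
\le\Bigl(\frac17+2\sum_{j\ge1}\Bigl(\frac27\Bigr)^{j}\Bigr)\frac{k^d}{d!}
=\frac{33}{35}\cdot\frac{k^d}{d!}<\binom{k+d}{d}.
\]
Together with the example behind \eqref{eq:lower}, this proves the theorem.
\end{proof}

\end{document}
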